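\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\vv}{\mathfrak v}
\newcommand{\E}{\mathcal E}
\numberwithin{equation}{section}

\begin{document}

\title{On the D'Atri Property for Nilpotent and Solvable Lie Groups}
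\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A D'Atri space is a manifold whose local geodesic symmetries preserve volume.
Geodesic orbit spaces and commutative spaces have this property, and
Riemannian nilmanifolds of either kind are known to be at most $2$--step
nilpotent. The proofs depend on a large isotropy group. We show that the
volume condition alone is enough. Theorem \ref{thnil} says that a nilpotent
Lie group with a left invariant D'Atri metric is at most $2$--step nilpotent,
provided that the metric is definite on $[\n,\n]^\perp$. This covers all
Riemannian metrics, and the Lorentz metrics for which $[\n,\n]$ is Lorentz.
In the two remaining Lorentz cases the step is unbounded. Theorem \ref{thsol}
says that a unimodular solvable Lie group with a left invariant Riemannian
D'Atri metric has polynomial growth. In particular, if it is completely
solvable then it is at most $2$--step nilpotent.
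\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A pseudo--Riemannian manifold is a {\em D'Atri space} if its local geodesic
symmetries preserve volume up to sign \cite{DN}. Naturally reductive, weakly
symmetric, geodesic orbit, commutative and harmonic spaces all belong to this
class; see the survey \cite{KPV}. Homogeneous Riemannian D'Atri spaces are
classified in dimension at most four \cite{AK}, and have been studied under
hypotheses such as nonpositive curvature \cite{H}. Their general structure is
an open problem. Nilmanifolds are a basic case, and one in which the D'Atri
property is much weaker than the geodesic orbit property. All groups of
Heisenberg type are D'Atri spaces \cite{K,BTV}, but few of them are geodesic
orbit spaces \cite{R}.

For the smaller classes there are $2$--step theorems. Gordon \cite{G} proved
one for Riemannian geodesic orbit nilmanifolds, and Benson, Jenkins and
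Ratcliff \cite{BJR} proved one for commutative nilmanifolds. Chen, Wolf and
Zhang \cite{CWZ} took up Lorentz geodesic orbit nilmanifolds
$(N\rtimes H)/H$. For nondegenerate $[\n,\n]$ their bound was sharpened to two
steps by Nikolayevsky and Wolf \cite{NW}, and that bound fails in index three
\cite{CZZ}. Podobryaev \cite{P} treated geodesic orbit Carnot groups. Each of
these results starts from a supply of isometries, which the D'Atri property
does not provide. We consider the problem of whether D'Atri nilmanifolds are
nevertheless at most $2$--step nilpotent. We know of no earlier bound on their
step, even for Riemannian metrics.

Theorem \ref{thnil} solves this problem. It gives the bound two, in any
signature, when the metric is definite on $[\n,\n]^\perp$. Example
\ref{exlor} shows that in Lorentz signature this hypothesis cannot be
dropped. Example \ref{exric} shows that a cyclic parallel Ricci tensor, the
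first curvature condition satisfied by D'Atri spaces, would not suffice.
Theorem \ref{thsol} excludes Riemannian D'Atri metrics on unimodular solvable
groups of exponential growth. So the $2$--step theorem extends to all
unimodular completely solvable groups.

The guiding idea is that of \cite{CWZ}, which goes back to \cite{G}. One tests
the geodesic condition against a vector $x\perp[\n,\n]$, finds that $\ad(x)$
is skew symmetric for a suitable form, and confronts this with nilpotence. For
a Lorentz form there remains a $3\times3$ Jordan block to deal with. In those
papers the form is the metric on $[\n,\n]$, and skew symmetry comes from the
isotropy group. Here we build a different form out of the volume density.
Along each geodesic the density is an exponential polynomial, and the sum of
the squares of its exponents is a conserved quadratic form. Conservation gives
the skew symmetry, and the same $3\times3$ block appears. We then eliminate it
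by computing the sign of the form in two ways.

Section \ref{sec2} restates the D'Atri property in terms of first integrals.
Section \ref{sec3} constructs the polynomial whose roots are the exponents.
The nilpotent case is in Section \ref{sec4} and the solvable case is in
Section \ref{sec5}.

\section{The Volume Density on a Lie Group}\label{sec2}

Let $G$ be a connected Lie group of dimension $d$. We identify its tangent
spaces with $\g$ by left translation. A {\em cometric} is a symmetric linear
map $A:\g^*\to\g$, possibly degenerate. A left invariant pseudo--Riemannian
metric corresponds to an invertible $A$. Write
$(\ad^*_\xi p)(\zeta)=p([\xi,\zeta])$. The geodesics of $A$ are given by
\begin{equation}\label{euler}
\gamma^{-1}\gamma'=Ap,\qquad p'=\E(p):=\ad^*_{Ap}\,p .
\end{equation}
We call $\E$ the {\em Euler field}. In the nondegenerate case its zeros
correspond to geodesics that are one parameter subgroups. A variation of
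geodesics, with variation field $u\in\g$ and variation $\eta\in\g^*$ of $p$,
satisfies
\begin{equation}\label{jacobi}
u'=A\eta-[Ap,u],\qquad \eta'=\ad^*_{A\eta}\,p+\ad^*_{Ap}\,\eta .
\end{equation}
Fix dual bases of $\g$ and $\g^*$. For the solution of (\ref{euler}) with
initial value $p$, and solutions of (\ref{jacobi}) with $u(0)=0$, put
\[
\Theta(p,t)=\det\bigl(\eta(0)\mapsto u(t)\bigr)
=\sum_{k\ge0}a_k(p)\frac{t^k}{k!}.
\]
Each $a_k$ is a polynomial in $p$, in the entries of $A$, and in the structure
constants. Rescaling time shows that
\begin{equation}\label{time}
a_k(\rho p)=\rho^{k-d}a_k(p).
\end{equation}

\begin{defi}\label{defD}
The pair $(\g,A)$ is a {\em D'Atri pair} if every $a_k$ is a first integral
of $\E$. \hfill$\diamondsuit$
\end{defi}

The terminology is justified by the following known fact \cite{S,KPV}. We
include the proof because we need it in arbitrary signature.

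\begin{proposition}\label{propD}
Let $A$ be invertible. The corresponding metric on $G$ is D'Atri if and only
if $(\g,A)$ is a D'Atri pair.
\end{proposition}

\begin{proof}
Let $\theta=\sum\theta_k$ be the volume density in normal coordinates,
expanded in homogeneous polynomials. Then
$\Theta(p,t)=t^d\det(A)\,\theta(tAp)$, and the D'Atri property says that
$\theta$ is even. Let $v(t)$ be the velocity of a geodesic. Let $J_s$ be the
Jacobi tensor with $J_s(s)=0$ and $J_s'(s)=I$ in a parallel frame. Constancy
of the Wronskian shows that $-J_t(s)$ is the adjoint of $J_s(t)$. Taking
determinants,
\[
\theta(rv(0))=\theta(-rv(r))\quad\text{for small } r .
\]
If all $\theta_k$ are first integrals, this says that $\theta$ is even.
Conversely let $\theta$ be even, and suppose that
$\theta_0,\dots,\theta_{k-1}$ are first integrals. Then
\[
0=\theta(rv(r))-\theta(rv(0))
=r^{k+1}\tfrac{d}{ds}\big|_{s=0}\theta_k(v(s))+O(r^{k+2}),
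\]
so $\theta_k$ is a first integral.
\end{proof}

In particular geodesic orbit metrics are D'Atri in every signature. Indeed
$\theta_k$ is constant along each non--null geodesic that is an orbit of
isometries, and non--null vectors are dense.

\section{The Minimal Polynomial of a D'Atri Pair}\label{sec3}

Nikolayevsky \cite{N} showed that the density function of a harmonic manifold
is an exponential polynomial. We apply his finite rank argument to each
geodesic, and then keep track of how the exponents depend on the geodesic.
Minimal polynomials of a similar kind have been attached to the Jacobi
operator of naturally reductive spaces and of generalized Heisenberg groups
\cite{JW,J}.

Let $(\g,A)$ be a D'Atri pair, and let $U\subset\g^*$ be an
$\ad^*$--invariant subspace on which $\Theta$ does not vanish identically. Let
$\R[U]$ be the ring of polynomials on $U$ and $\F$ its field of fractions.
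Write $a$ for the sequence $(a_k|_U)_{k\ge0}$ and $S$ for the shift operator
on sequences.

\begin{proposition}\label{propmin}
There is a unique monic $\chi\in\F[\lambda]$ of least degree $m\geq1$ with
$\chi(S)a=0$. It has the following properties.

{\rm (1)} Its coefficients lie in $\R[U]$ and are first integrals of $\E$. The
coefficient of $\lambda^{m-j}$ is homogeneous of degree $j$.

{\rm (2)} $\chi(p,\partial_t)\Theta(p,t)=0$ for every $p\in U$.

{\rm (3)} For $p$ outside a proper algebraic subset of $U$, every root of
$\chi(p,\cdot)$ occurs as an exponent of the exponential polynomial
$\Theta(p,\cdot)$.
\end{proposition}

\begin{proof}
Let $\Phi(t)$ be the fundamental matrix of (\ref{jacobi}) along a solution
$p(t)$. Then $\Theta(p(s),t-s)$ is a $d\times d$ minor of
$\Phi(t)\Phi(s)^{-1}$, and it equals $\Theta(p(0),t-s)$ by Definition
\ref{defD}. By the Cauchy--Binet formula it is a sum of $\binom{2d}{d}$
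products $f(s)g(t)$. Differentiating at $s=t=0$, we see that the Hankel matrix
$(a_{i+j}(p))$ has rank at most $\binom{2d}{d}$ for every $p$. The same bound
then holds over $\F$. So the sequences $S^ja$ span a finite dimensional space
over $\F$, and $\chi$ exists.

A sequence killed by $\chi(S)$ is determined by its first $m$ terms. Hence the
$\R[U]$--module spanned by the $S^ja$ embeds in $\R[U]^m$, and is finitely
generated. Therefore some monic polynomial over $\R[U]$ kills $a$. It is
divisible by $\chi$, so $\chi\in\R[U][\lambda]$ by Gauss's lemma. Applying the
derivation $\E$ to $\chi(S)a=0$ gives $(\E\chi)(S)a=0$. Since $\E\chi$ has
degree less than $m$, it vanishes. Homogeneity follows from (\ref{time}) and
uniqueness. This proves (1), and (2) restates $\chi(S)a=0$.

Finally $a,\dots,S^{m-1}a$ are independent over $\F$, so some $m\times m$
minor formed from them is a nonzero polynomial. Off its zero set,
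$\Theta(p,\cdot)$ satisfies no linear equation with constant coefficients of
order less than $m$. That gives (3).
\end{proof}

Let $q(p)$ be the sum of the squares of the roots of $\chi(p,\cdot)$, counted
with multiplicity. By (1) and Newton's identities we have

\begin{corollary}\label{corq}
The function $q$ is a quadratic form on $U$ and a first integral of $\E$.
\end{corollary}

\centerline{-----o-----}
\smallskip

At special points $\chi$ may have roots that do not occur in
$\Theta(p,\cdot)$. The next result controls all the roots at a zero of $\E$,
even if $\Theta(p,\cdot)$ vanishes identically there.

\begin{proposition}\label{proproots}
Suppose that $\g$ is nilpotent, $U=\g^*$, and $\E(p_0)=0$. Then every root of
$\chi(p_0,\cdot)$ lies in the additive group $\Gamma\subset\C$ generated by
the eigenvalues of the linearization $d\E_{p_0}$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the algebra spanned by the functions $t^ke^{\mu t}$ with
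$\mu\in\Gamma$. Differentiate (\ref{euler}) and (\ref{jacobi}) repeatedly with
respect to the initial value of $p$, at $p_0$. Each derivative of $p(t)$,
$\eta(t)$ or $u(t)$ satisfies an equation $w'=Mw+f$. Here $M$ is $d\E_{p_0}$
or the nilpotent operator $-\ad(Ap_0)$, and $f$ is a polynomial in derivatives
already considered. By induction all these derivatives have entries in
$\mathcal P$. Thus the Taylor series of $\Theta$ at $p_0$ lies in
$\mathcal P[[p-p_0]]$.

Suppose that $\lambda_0\notin\Gamma$ is a root of multiplicity $r\ge1$.
Hensel's lemma gives a factorization $\chi=\chi_1\chi_2$ into monic
polynomials over $\C[[p-p_0]]$ with
$\chi_1(p_0,\lambda)=(\lambda-\lambda_0)^r$. The series
$\Psi=\chi_2(\partial_t)\Theta$ lies in $\mathcal P[[p-p_0]]$ and is killed by
$\chi_1(\partial_t)$. If $\Psi\neq0$, its terms of lowest degree in $p-p_0$
are killed by $(\partial_t-\lambda_0)^r$. But that operator is injective on
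$\mathcal P$. So $\Psi=0$, that is, $\chi_2(S)a=0$. Then $a,\dots,S^{m-r}a$
are dependent over an extension field of $\F$, hence over $\F$. This
contradicts the minimality of $m$.
\end{proof}

\section{D'Atri Lie Groups, I: The Nilpotent Case}\label{sec4}

A {\em Carnot pair} $(\cc,A_0)$ consists of a graded Lie algebra
$\cc=\cc_1\oplus\cdots\oplus\cc_s$ generated by $\cc_1$, together with the
cometric of a positive definite inner product on $\cc_1$. Our first lemma
reduces the problem to such pairs.

\begin{lemma}\label{lemcone}
Let $(\n,A)$ be a D'Atri pair with $\n$ nilpotent, and let $A$ be definite on
the annihilator of $[\n,\n]$. Then there is a Carnot pair with the same step
as $\n$ that is a D'Atri pair.
\end{lemma}

\begin{proof}
The D'Atri condition is preserved by isomorphisms and by nonzero scalings of
$A$. In particular we may assume that $A$ is positive on the annihilator.
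Choose complements $\n^j=\cc_j\oplus\n^{j+1}$ in the lower central series, and
let $\delta_\varepsilon$ act on $\cc_j$ as $\varepsilon^j$. The bracket
$\delta_\varepsilon[\delta_\varepsilon^{-1}\cdot\,,\delta_\varepsilon^{-1}\cdot\,]$
and the cometric $\varepsilon^{-2}\delta_\varepsilon A\delta_\varepsilon^*$
form a D'Atri pair. As $\varepsilon\to0$ the bracket tends to the associated
graded bracket, and the cometric tends to its $\cc_1\otimes\cc_1$ block. The
equations $\E a_k=0$ are polynomial in these data, so they hold in the limit.
\end{proof}

\begin{theorem}\label{thnil}
Let $N$ be a connected nilpotent Lie group with a left invariant
pseudo--Riemannian metric that is definite on $[\n,\n]^\perp$. If $N$ is a
D'Atri space, then $N$ is abelian or $2$--step nilpotent. In particular this
holds for every Riemannian D'Atri nilmanifold.
\end{theorem}

\begin{proof}
By Proposition \ref{propD} and Lemma \ref{lemcone} it suffices to consider a
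Carnot pair $(\cc,A_0)$ that is a D'Atri pair, and to prove $\cc_3=0$. Extend
the inner product so that the $\cc_j$ are orthogonal, and identify $\cc^*$
with $\cc$. Then $A_0$ is the projection onto $\cc_1$, $\ad^*_\xi$ is the
transpose $\ad_\xi^t$, and (\ref{euler}) reads
\begin{equation}\label{carnot}
p_j'=\ad_{p_1}^t\,p_{j+1}.
\end{equation}
We write $x,y,z$ for $p_1,p_2,p_3$.

The number $\Theta(p,1)$ is the Jacobian at $p$ of the sub--Riemannian
exponential map. By Agrachev's theorem (\cite{A}; see also
\cite[Chapter 11]{ABB}), the exponential map of a complete bracket generating
structure has regular points. So $\Theta\not\equiv0$, and Section \ref{sec3}
applies with $U=\cc^*$.

\smallskip
{\em Step 1: the shape of $q$.} Let $\sigma_\rho$ act on $\cc_j$ as
$\rho^{2-j}$. If $(\gamma,p)$ is a solution of (\ref{euler}), so is
$(\delta_\rho\gamma,\sigma_\rho p)$, where $\delta_\rho$ is the dilation of
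the simply connected group. Hence $\Theta(\sigma_\rho p,t)$ is a constant
multiple of $\Theta(p,t)$. By uniqueness $\chi$, and thus $q$, is invariant
under $\sigma_\rho$. So $q$ contains only products $p_ip_j$ with $i+j=4$:
\begin{equation}\label{shape}
q(p)=-\langle By,y\rangle-2\langle Cz,x\rangle,
\end{equation}
where $B$ is a symmetric operator on $\cc_2$ and $C:\cc_3\to\cc_1$ is linear.

\smallskip
{\em Step 2: $B$ is positive definite.} Fix $0\ne y\in\cc_2$. Define the skew
symmetric operator $J$ on $\cc_1$ by
$\langle J\xi,\zeta\rangle=\langle y,[\xi,\zeta]\rangle$. It is nonzero since
$\cc_2=[\cc_1,\cc_1]$. The point $y$ is a zero of $\E$, and the linearization
there is $\eta\mapsto J\eta_1$. Its eigenvalues are purely imaginary, and by
Proposition \ref{proproots} so are the roots of $\chi(y,\cdot)$. Thus
$\langle By,y\rangle=-q(y)\geq0$, with equality only if
$\chi(y,\lambda)=\lambda^m$. Assume that equality holds. We will count
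conjugate points in two ways.

Choose $\omega>0$ and a unit vector $\xi\in\cc_1$ with $J^2\xi=-\omega^2\xi$.
Fix $T>2\pi(m+d)/\omega$. Put $A_\varepsilon=A_0+\varepsilon^2(I-A_0)$, and
let $\Theta_\varepsilon$ be its density function. For $\varepsilon>0$ this
cometric is Riemannian. We do not claim that it is D'Atri.

For $p$ near $y$, a nonzero solution of $\chi(p,\partial_t)f=0$ has fewer than
$m$ zeros in $[0,T]$, counted with multiplicity. Otherwise normalize the
initial data and let $p\to y$. By Rolle's theorem the limit would be a nonzero
polynomial of degree less than $m$ with at least $m$ zeros. Now take such a
$p$ with $\Theta(p,\cdot)\not\equiv0$; such points accumulate at $y$. As
$\varepsilon\to0$ we have $\Theta_\varepsilon(p,\cdot)\to\Theta(p,\cdot)$ in
$C^\infty[0,T]$. So $\Theta_\varepsilon(p,\cdot)$ also has fewer than $m$
zeros when $\varepsilon$ is small. The multiplicity of a conjugate point is at
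most the order of the corresponding zero. By the Morse index theorem, the
$A_\varepsilon$--geodesic $\gamma$ with initial covector $p$ has index less
than $m$ on $[0,T]$.

On the other hand, let $v=A_\varepsilon p(t)$ be the velocity of $\gamma$. The
variation $\gamma\exp(su)$ has velocity $v+sw+\frac{s^2}{2}[w,u]+O(s^3)$,
where $w=u'+[v,u]$. If $w$ takes values in $\cc_1$, the index form is
therefore
\begin{equation}\label{index}
\int_0^T\bigl(|w|^2+\langle p(t),[w,u]\rangle\bigr)\,dt .
\end{equation}
Regard (\ref{index}) as a quadratic form in $w:[0,T]\to\cc_1$, with $u$
determined by $u'+[v,u]=w$ and $u(0)=0$. On a fixed finite dimensional space
of functions $w$, it depends continuously on $(p,\varepsilon)$, including
$\varepsilon=0$. Consider the $(m+d)$--dimensional space of functions
\[
w=\bigl(f(t)e^{tJ/2}\xi\bigr)',\qquad
f\in\operatorname{Span}\{\sin(k\pi t/T):1\le k\le m+d\}.
\]
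At $(p,\varepsilon)=(y,0)$ we have $v=0$, $p(t)=y$ and $u=fe^{tJ/2}\xi$. Then
(\ref{index}) equals $\int_0^T(f'^2-\frac14\omega^2f^2)\,dt$, which is
negative definite by the choice of $T$. It stays negative definite for $p$
near $y$ and small $\varepsilon$. The condition $u(T)=0$ imposes at most $d$
linear equations on $w$, and $w\mapsto u$ is injective. So $\gamma$ has index
at least $m$. This contradiction proves $\langle By,y\rangle>0$.

\smallskip
{\em Step 3: skew symmetry.} Let $\beta$ be the symmetric bilinear form of
$-q$. Write out $\E q=0$ at the point $x+y+z$, using (\ref{carnot}) and
(\ref{shape}). For all $x\in\cc_1$, $y\in\cc_2$ and $z\in\cc_3$ we obtain
\begin{equation}\label{skew}
\beta(\ad_x^ty,z)+\beta(y,\ad_x^tz)
=\langle Cz,\ad_x^ty\rangle+\langle By,\ad_x^tz\rangle=0 .
\end{equation}
Since $\langle Cz,\ad_x^ty\rangle=\langle[x,Cz],y\rangle$ and $B$ is
invertible, this is equivalent to
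\begin{equation}\label{key}
\ad_x^tz=B^{-1}[Cz,x].
\end{equation}

\smallskip
{\em Step 4: $C=0$.} Fix $z\in\cc_3$, and put $x_0=Cz$ and $p_0=x_0+z$. By
(\ref{key}), $\ad_{x_0}^tz=0$, so $p_0$ is a zero of $\E$. The linearization
there is
\[
d\E_{p_0}(\eta)=\ad_{x_0}^t\eta+\ad_{\eta_1}^tz .
\]
It preserves $\cc_1\oplus\cc_2$ and is nilpotent on the quotient. Let
$E:\cc_1\to\cc_2$ be the restriction of $\ad_{x_0}$. By (\ref{key}),
$\ad_{\eta_1}^tz=B^{-1}E\eta_1$. Hence
\[
d\E_{p_0}\big|_{\cc_1\oplus\cc_2}=
\begin{pmatrix}0&E^t\\ B^{-1}E&0\end{pmatrix}.
\]
This operator is self--adjoint for the positive definite form
$|\eta_1|^2+\langle B\eta_2,\eta_2\rangle$. So all eigenvalues of $d\E_{p_0}$
are real. By Proposition \ref{proproots} the roots of $\chi(p_0,\cdot)$ are
real, and $q(p_0)\ge0$. But (\ref{shape}) gives $q(p_0)=-2|Cz|^2$. Therefore
$Cz=0$.

\smallskip
Now (\ref{key}) says that $\ad_x^tz=0$ for all $x\in\cc_1$ and $z\in\cc_3$. In
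other words $\cc_3=[\cc_1,\cc_2]=0$, and Theorem \ref{thnil} is proved.
\end{proof}

\begin{remark}
Equation (\ref{skew}) takes the place of the skew symmetry of
$\ad(x)|_{[\n,\n]}$ in \cite{CWZ}. If $(\ad_x^t)^2z\ne0$, then $\beta$ has
signature $(2,1)$ on the span of $z$, $\ad_x^tz$ and $(\ad_x^t)^2z$. On that
span $\ad_x^t$ is the nilpotent $3\times3$ block of $\mathfrak{so}(2,1)$ used
there. Thus skew symmetry does not finish the proof, and Step 4 is needed.
\hfill$\diamondsuit$
\end{remark}

\begin{remark}
Theorem \ref{thnil} contains Gordon's theorem. It also gives the bound two for
Lorentz geodesic orbit nilmanifolds with Lorentz $[\n,\n]$, without assuming
that $N$ is normal in the group of isometries. The proof shows as well that a
Carnot group is at most $2$--step nilpotent if the Jacobian of its exponential
map is constant along the normal geodesic flow. \hfill$\diamondsuit$
\end{remark}

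\begin{exam}\label{exric}
Take an orthonormal basis $\{x_1,x_2,y,z_1,z_2\}$ with $[x_1,x_2]=y$ and
$[x_i,y]=\sqrt2\,z_i$, where the $z_i$ are central. The formula
\[
\operatorname{Ric}(\xi,\xi)=-\tfrac12\sum\nolimits_i|[\xi,e_i]|^2
+\tfrac14\sum\nolimits_{i,j}\langle[e_i,e_j],\xi\rangle^2
\]
for nilpotent algebras gives
\[
\operatorname{Ric}(\xi,\xi)=-\tfrac32|\xi|^2
+\tfrac52\bigl(\langle\xi,z_1\rangle^2+\langle\xi,z_2\rangle^2\bigr).
\]
Each term is a first integral, so the Ricci tensor is cyclic parallel. Since
$\theta_2=-\frac16\operatorname{Ric}$, this is the first nontrivial condition
of Definition \ref{defD}. The algebra is $3$--step nilpotent, so the metric is
not D'Atri. \hfill$\diamondsuit$
\end{exam}

\begin{exam}\label{exlor}
Let $k\geq2$ and $\kappa\in\{0,1\}$. Let $\n$ have basis
$\{f,x_1,\dots,x_k,e\}$, with $[f,x_i]=x_{i+1}$ for $i<k$, $[f,x_k]=\kappa e$,
and the other brackets zero. Its step is $k+\kappa$. Take the Lorentz metric
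in which the $x_i$ are orthonormal, $\langle f,e\rangle=1$, and the other
products vanish. This is a homogeneous plane wave. The derived algebra is
positive definite for $\kappa=0$ and degenerate for $\kappa=1$.

Let $D$ be the shift $x_i\mapsto x_{i+1}$, $x_k\mapsto0$, and put $b=p(e)$.
Use coordinates $\exp(w)\exp(sf)$ with $w\in\operatorname{Span}\{x_i,e\}$.
Along a geodesic from the identity, $s=bt$. Up to a term depending only on $b$
and $t$, the $x$--part of $w$ is $\int_0^te^{\tau bD}e^{\tau bD^t}d\tau$
applied to the $x$--part of the initial covector $p$. The $e$--part of $w$ is
$t\,p(f)$ plus terms independent of $p(f)$. Hence
\[
\Theta(p,t)=\pm t^2\det\int_0^te^{\tau bD}e^{\tau bD^t}\,d\tau .
\]
Since $b$ is a first integral, the metric is D'Atri. Thus the step of a
Lorentz D'Atri nilmanifold is at most two when $[\n,\n]$ is Lorentz, and is
unbounded when $[\n,\n]$ is definite or degenerate. \hfill$\diamondsuit$
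\end{exam}

\section{D'Atri Lie Groups, II: The Solvable Case}\label{sec5}

For solvable groups we again test the D'Atri condition at vectors orthogonal
to the derived algebra. This time we use the real parts of the roots of
$\chi$, and their continuity.

\begin{theorem}\label{thsol}
Let $G$ be a connected unimodular solvable Lie group with a left invariant
Riemannian D'Atri metric. Then $\ad(\xi)$ has only purely imaginary
eigenvalues, for every $\xi\in\g$. Equivalently {\rm\cite{Je}}, $G$ has
polynomial volume growth.
\end{theorem}

\begin{proof}
Identify $\g^*$ with $\g$ by the metric, so that $A=I$. Put $\n=[\g,\g]$ and
$\vv=\n^\perp$. Let $\beta_1,\dots,\beta_d$ be the real parts of the weights
of the adjoint representation, with multiplicity. They vanish on $\n$, and
$\sum\beta_j=0$ by unimodularity. Suppose that they are not all zero. Write
$c^+=\max(c,0)$. For an operator $M$, put $\ex(M)=\max_{k\ge0}\|\Lambda^kM\|$.

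\smallskip
{\em Step 1: invariant measures.} Let $\alpha_1,\dots,\alpha_\ell$ be the
distinct nonzero real parts of the weights on $V=\n/[\n,\n]$. Every weight on
$\n$ is a sum of weights on $V$. Hence $\ell\ge1$, and $\sum\beta_j=0$ gives a
relation $\sum k_i\alpha_i=0$ with all $k_i>0$. Number the weights so that
$\beta_1=\alpha_1$.

The algebra $\g$ acts on $V^*\subset\n^*$ by commuting operators. So for each
$i$ there is an invariant subspace $W_i\subset V^*$, of dimension one or two,
with a Euclidean norm in which $\ad^*_\xi-\alpha_i(\xi)I$ is skew symmetric.
Let
\[
U=\{p\in\g^*: p|_\n\in W_1\oplus\cdots\oplus W_\ell\}.
\]
This subspace is $\ad^*$--invariant and contains $\vv$. Let $r_i(p)$ be the
norm of the $W_i$--component of $p|_\n$. Along the Euler flow $\varphi_t$ we
have $r_i'=\alpha_i(p)r_i$. Therefore the compact sets
\[
K_\delta=\Bigl\{p\in U:\ |p|\le1,\ \prod r_i^{k_i}\ge\delta\Bigr\},
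\qquad\delta>0,
\]
are invariant, and each $r_i$ is bounded away from zero on $K_\delta$.

The map $\eta\mapsto\ad^*_\eta p$ has trace zero on $U$, because
$\langle\ad^*_\eta p,\eta\rangle=0$. So the divergence of $\E$ on $U$ is
$\sum(\dim W_i)\alpha_i(p)$, and the measure $dp/\prod r_i^{\dim W_i}$ is
invariant. For small $\delta$, let $\mu_\delta$ be its restriction to
$K_\delta$, normalized to have mass one. In the coordinates $\log r_i$ its
density is constant. So the mass of $K_\delta$ before normalization has order
$|\log\delta|^\ell$. For fixed $c>0$, the part where some $r_i\ge c$ has mass
$O(|\log\delta|^{\ell-1})$. It follows that, as $\delta\to0$, the measures
$\mu_\delta$ converge weakly to normalized Lebesgue measure $\mu_0$ on the
unit ball of $\vv$.

Let $\chi$ be the polynomial of Proposition \ref{propmin} for $U$. Let $h(p)$
be the largest real part of a root of $\chi(p,\cdot)$. The function $h$ is
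continuous on $U$. By parts (2) and (3) of that proposition,
\begin{equation}\label{growth}
\limsup_{t\to\infty}t^{-1}\log|\Theta(p,t)|\le h(p),
\end{equation}
with equality for Lebesgue almost every $p\in U$.

\smallskip
{\em Step 2: a lower bound.} Every $x\in\vv$ is a zero of $\E$, and
$d\varphi_t=e^{t\ad_x^t}$ at $x$. Solving (\ref{jacobi}) and using
unimodularity,
\[
\Theta(x,t)=\det\int_0^te^{s\ad_x}e^{s\ad_x^t}\,ds .
\]
For $t\geq2$, keep only the intervals $[0,1]$ and $[t-1,t]$. The integral is
then at least $c(I+PP^t)$, where $P=e^{(t-1)\ad_x}$ and $c>0$ is independent
of $t$. Also
\[
\det(I+PP^t)\ge\ex(P)^2\ge\exp\Bigl(2(t-1)\sum\beta_j(x)^+\Bigr).
\]
By (\ref{growth}),
\begin{equation}\label{lower}
\int h\,d\mu_0\ \ge\ 2\sum_{j=1}^d\int\beta_j^+\,d\mu_0 .
\end{equation}

\smallskip
{\em Step 3: an upper bound.} The fundamental matrix of (\ref{jacobi}) is a
continuous linear cocycle over the Euler flow on $K_\delta$. It is block
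triangular, with diagonal blocks $\Ad(\gamma(t))^{-1}$ and $d\varphi_t$. Its
Lyapunov spectrum is the union of the spectra of those blocks; see \cite{Ar}
for the standard ergodic theory used here. Since $\Theta$ is one of its
minors, equality in (\ref{growth}) shows that $h(p)$ is at most the sum of the
positive exponents of the two blocks, for $\mu_\delta$--almost every $p$.

Let $\bar p$ be the time average of the orbit of $p$. By Lie's theorem the
first block is triangular over $\C$, with exponents $-\beta_j(\bar p)$. Their
positive parts add up to $\sum\beta_j(\bar p)^+$, because $\sum\beta_j=0$. Now
$\log r_1$ is bounded on $K_\delta$, so $\beta_1(\bar p)=0$. For $j\ge2$,
Jensen's inequality gives
$\int\beta_j(\bar p)^+d\mu_\delta\le\int\beta_j^+d\mu_\delta$. For the second
block we use subadditivity of $\log\ex$. Thus, for every $T>0$,
\[
\int h\,d\mu_\delta\le\sum_{j=2}^d\int\beta_j^+\,d\mu_\delta
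+\frac1T\int\log\ex(d\varphi_T)\,d\mu_\delta .
\]
The integrands are continuous on the unit ball of $U$, so we may let
$\delta\to0$. Then let $T\to\infty$. On the unit ball of $\vv$, the functions
$T^{-1}\log\ex(e^{T\ad_x^t})$ converge boundedly to $\sum\beta_j(x)^+$. The
result is
\begin{equation}\label{upper}
\int h\,d\mu_0\ \le\ 2\sum_{j=1}^d\int\beta_j^+\,d\mu_0
-\int\beta_1^+\,d\mu_0 .
\end{equation}
The last integral is positive, since $\beta_1$ is a nonzero linear form on
$\vv$. So (\ref{upper}) contradicts (\ref{lower}), and all $\beta_j$ vanish.
\end{proof}

A solvable Lie group is {\em completely solvable} if every $\ad(\xi)$ has only
real eigenvalues. Combining Theorem \ref{thsol}, Engel's theorem and Theorem
\ref{thnil}, we obtain

\begin{corollary}\label{corsol}
A connected unimodular completely solvable Lie group that admits a left
invariant Riemannian D'Atri metric is abelian or $2$--step nilpotent.
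\end{corollary}

\begin{remark}
Unimodularity is needed in Theorem \ref{thsol} and Corollary \ref{corsol}.
Riemannian symmetric spaces of noncompact type are completely solvable groups
with D'Atri metrics, and their nilradicals can have any step. We have not
determined which $2$--step nilmanifolds are D'Atri spaces. Nor have we decided
whether every simply connected solvable D'Atri group of polynomial growth is
isometric to a nilmanifold. \hfill$\diamondsuit$
\end{remark}

\end{document}
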